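\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\uu}{\mathbf u}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf The limits of ubiquitousness:\\ linear recurrences in parametric Presburger arithmetic}
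\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function on the natural numbers is \emph{recurrent} if its generating function is rational; quasi-polynomials are the basic examples. Consider sets $S_t\subseteq\Z^d$ given by a fixed first-order formula in linear inequalities, with coefficients that are polynomials in integer sequences $u_1(t),\ldots,u_k(t)$. For the single sequence $u(t)=t$, Woods conjectured, and Bogart, Goodrick, and Woods proved, that $\abs{S_t}$ is eventually a quasi-polynomial.

We determine all coefficient sequences for which the counting functions are always recurrent. On residue classes, the $u_i$ must be either polynomials in one recurrent sequence tending to infinity, or Laurent polynomials in $\e^t$ for a real quadratic unit $\e$. The second case is new, and it extends the theory from a line of parameters to the integer points of any algebraic curve. For consecutive Fibonacci numbers, the counting functions are exactly those of regular languages. We also determine when short generating functions always exist and, for orbits of integer matrices, when nonemptiness is always eventually periodic.

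\bigskip\noindent\textbf{Keywords:} Presburger arithmetic, quasi-polynomials, linear recurrences, rational generating functions, finite automata
\end{abstract}

\section{Reasonable Recurrences}\label{sec1}

This section recalls what is known about Presburger sets with varying coefficients. Section \ref{sec2} shows some recurrences that this theory does not explain, and collects our tools. Section \ref{sec3} states the results, chiefly Theorem \ref{thm:main}, which extends the theorems of Woods \cite{W} and of Bogart, Goodrick, and Woods \cite{BGW} to the largest possible class of coefficient sequences. The proofs are in Section \ref{sec4}.

\begin{definition}
A function $g:\N\to\Q$ is \emph{recurrent} if $\sum_t g(t)y^t$ is a rational function, that is, if $g$ eventually satisfies a linear recurrence with constant coefficients. The \emph{sections} of $g$ modulo $m$ are the functions $t\mapsto g(mt+r)$.
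\end{definition}

Sums and products of recurrent functions are recurrent, and $g$ is recurrent if and only if its sections modulo $m$ are. A \emph{quasi-polynomial} is a function whose sections modulo some $m$ are polynomials.

\begin{definition}
Let $\uu=(u_1,\ldots,u_k):\N\to\Z^k$ be any sequence, and let $\Z[\uu]$ be the ring of sequences generated by the $u_i$. A \emph{$\uu$-family} is a family of sets $S_t\subseteq\Z^d$ defined by one formula, built with boolean operations and quantifiers over $\Z$ from inequalities $\mathbf a(t)\cdot\x\le b(t)$ whose coefficients lie in $\Z[\uu]$. The parameter $t$ is never quantified. We allow $d=0$, in which case the formula is a sentence and $\abs{S_t}$ is its truth value.
\end{definition}

\subsection{One parameter}

For $\uu(t)=t$ these are the \emph{parametric Presburger families} of Woods. They include Ehrhart's dilated polytopes and the rotating polytopes of Chen, Li, and Sam \cite{CLS}. Woods \cite[Theorem 3.5]{W} proved the following statement for formulas that have no quantifiers or have constant normal vectors, and he conjectured the general case.

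\begin{theorem}[Bogart, Goodrick, and Woods \cite{BGW}]\label{thm:BGW}
Let $S_t$ be a parametric Presburger family. The sets of $t$ for which $S_t$ is nonempty, or finite, are eventually periodic. There is a quasi-polynomial that equals $\abs{S_t}$ whenever $t$ is large and $S_t$ is finite. If $S_t\subseteq\N^d$, then for large $t$ in each residue class modulo some $m$,
\begin{equation}\label{eq:gf}
\sum_{\mathbf s\in S_t}\x^{\mathbf s}=\frac{\sum_{j=1}^n\alpha_j\x^{\mathbf q_j(t)}}{(1-\x^{\mathbf b_1(t)})\cdots(1-\x^{\mathbf b_l(t)})},
\end{equation}
where $\alpha_j\in\Q$, the integer vectors $\mathbf q_j(t),\mathbf b_j(t)$ have polynomial coordinates, and each $\mathbf b_j(t)$ is lexicographically positive.
\end{theorem}

Mansutti and Starchak \cite{MS} have since proved quantifier elimination for these families.

\begin{example}
Substituting $2^t+3^t$ for $t$ in Theorem \ref{thm:BGW} shows that a family of finite sets with coefficients in $\Z[2^t+3^t]$ has a recurrent counting function. Such recurrences are reasonable, since they are quasi-polynomials in another variable.
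\end{example}

\subsection{Several parameters}

The segment from $(t,0)$ to $(0,s)$ contains $\gcd(s,t)+1$ integer points, so Theorem \ref{thm:BGW} fails for two independent parameters \cite[Example 2.1]{W}. Bogart, Goodrick, Nguyen, and Woods \cite{BGNW} show that, unless $\mathrm P=\mathrm{NP}$, a two-parameter counting function need not even be computable in polynomial time. We will see that there is room between one parameter and two.

\section{Unreasonable Recurrences}\label{sec2}

\subsection{Fibonacci coefficients}

Let $F_t$ and $L_t$ be the Fibonacci and Lucas numbers, let $\varphi$ be the golden ratio, and take $\uu(t)=(F_t,F_{t+1})$. These points lie on the hyperbolas $y^2-xy-x^2=\pm1$, which have no polynomial parametrization.

\begin{example}\label{ex:half}
The identities $F_{4s}=F_{2s}L_{2s}$ and $F_{4s+1}-1=F_{2s}L_{2s+1}$ give
\[\gcd(F_t,F_{t+1}-1)=F_{t/2}\qquad\text{for }t\equiv0\bmod4.\]
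This is recurrent, but it grows like the square root of the coefficients.
\end{example}

\begin{example}\label{ex:hilbert}
Both $F_{2t}$ and $F_{2t+2}$ lie in $\Z[\uu]$. Let $S_t$ consist of the nonzero integer points of the cone spanned by $(0,1)$ and $(F_{2t},F_{2t+2})$ that are not sums of two such points. Then $S_t=\{(F_{2j},F_{2j+2}):0\le j\le t\}$ (see Lemma \ref{lem:powers}). So $\abs{S_t}=t+1$ is recurrent, but it grows like the logarithm of the coefficients.
\end{example}

Particular families with such coefficients have been studied. Mar\'in, Ram\'irez Alfons\'in, and Revuelta \cite{MRR} compute the Frobenius number of $F_t,F_{t+2},F_{t+l}$, and O'Dorney \cite{OD} establishes periodic patterns in the continued fraction of $(F_{t+1}/F_t)^l$. In the negative direction, Nguyen-Dang \cite{ND} proves that, for integers $a,b\ge2$, the sequence $\gcd(a^t-1,b^t-1)$ is recurrent only if $a$ and $b$ are multiplicatively dependent.

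On the logical side, Hieronymi \cite{H} and Hieronymi and Terry \cite{HT} relate linear arithmetic with a \emph{fixed} quadratic irrational to finite automata. We also need multiplication by $F_t$, which moves digits by a distance that grows with $t$. To handle it we extend an idea of Frougny and Sakarovitch \cite{FS}, who fold a base $\varphi$ expansion at its radix point. We fold at every multiple of $t/2$, which accounts for the index in Example \ref{ex:half}.

\subsection{Classical tools}

For a finitely generated torsion-free group $\Gamma\subseteq\Qb^\times$, let $E_\Gamma$ be the ring of finite sums $\sum_{\gamma\in\Gamma}p_\gamma(t)\gamma^t$ with $p_\gamma\in\Qb[t]$. It is isomorphic to $\Qb[T,X_1^{\pm1},\ldots,X_r^{\pm1}]$, where $r$ is the rank of $\Gamma$. So it is a unique factorization domain, and its units are the functions $c\gamma^t$ with $c\ne0$. The following facts can be found in \cite{EPSW}.

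\begin{theorem}[Exponential Polynomials]\label{thm:exp}\leavevmode
\begin{enumerate}
\item Given finitely many recurrent functions, there are $m$ and $\Gamma$ such that their sections modulo $m$ eventually agree with elements of $E_\Gamma$.
\item \emph{(Skolem--Mahler--Lech)} A nonzero element of $E_\Gamma$ has finitely many zeros in $\N$.
\item \emph{(Fatou)} The monic minimal polynomial of an integer-valued recurrent function has integer coefficients. In particular, the function is eventually periodic modulo every positive integer.
\end{enumerate}
\end{theorem}

In Part 1, take any finitely generated group containing the nonzero characteristic roots. Then $m$ may be taken to be the order of its torsion subgroup, and $\Gamma$ its subgroup of $m$th powers.

\begin{theorem}[Hadamard Quotient Theorem \cite{vdP}]\label{thm:HQ}
If $f$ and $g$ are recurrent, and for all large $t$ we have $g(t)\ne0$ and $f(t)/g(t)\in\Z$, then $f/g$ is recurrent.
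\end{theorem}

\begin{theorem}[Siegel \cite{Si}]\label{thm:siegel}
An absolutely irreducible affine curve with infinitely many integer points has genus zero and at most two places at infinity.
\end{theorem}

A word of length $n$ can be viewed as the ordered set $\{0,\ldots,n-1\}$ together with one subset for each letter. \emph{Monadic second-order} (MSO) formulas may quantify over both elements and subsets.

\begin{theorem}[B\"uchi--Elgot--Trakhtenbrot; see \cite{Bu}]\label{thm:buchi}
A set of finite words is regular, that is, accepted by a finite automaton, if and only if it is MSO-definable.
\end{theorem}

The number of words of length $n$ in a regular language is recurrent, by the transfer-matrix method applied to a deterministic automaton.

\section{Classification}\label{sec3}

We keep the numbering of the properties in \cite{W}, replacing quasi-polynomials by recurrent functions. A vector function is recurrent if its coordinates are.

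\begin{description}
\item[Property 1:] Whether $S_t$ is nonempty is eventually periodic in $t$.
\item[Property 2:] Whether $S_t$ is finite is eventually periodic, and some recurrent function equals $\abs{S_t}$ whenever $S_t$ is finite.
\item[Property 3:] Property 1 holds, and some recurrent $\x(t)$ lies in $S_t$ whenever $S_t\neq\emptyset$.
\item[Property 3a:] For each $\mathbf c\in\Z^d$, whether $\mathbf c\cdot\x$ has a maximum on $S_t$ is eventually periodic, and some recurrent $\x(t)$ attains the maximum whenever there is one.
\item[Property 3b:] For each $l$, whether $\abs{S_t}\ge l$ is eventually periodic, and some recurrent $\x_1(t),\ldots,\x_l(t)$ are distinct elements of $S_t$ whenever $\abs{S_t}\ge l$.
\item[Property 4:] (For $S_t\subseteq\N^d$.) For large $t$ in each residue class modulo some $m$, there is a formula \eqref{eq:gf}, now with recurrent $\mathbf q_j$ and $\mathbf b_j$.
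\end{description}

\begin{definition}
A sequence $\uu:\N\to\Z^k$ is
\begin{itemize}
\item of \emph{polynomial type} if $u_i(t)=P_i(v(t))$ for large $t$, where $P_i\in\Q[X]$ and $v$ is an integer-valued recurrent function tending to $+\infty$;
\item of \emph{Pell type} if $u_i(t)=P_i(\e^t)$ for large $t$, where $\e>1$ is a unit of a real quadratic field $K$ and $P_i\in K[X,X^{-1}]$;
\item \emph{tame} if, for some $m$, each of its sections modulo $m$ is of one of these two types.
\end{itemize}
\end{definition}

For instance, $(F_t,F_{t+1})$ is tame, and so is the sequence of positive solutions of a Pell equation $x^2-Dy^2=1$. Both types are inherited by sections, so a sequence is tame as soon as its sections modulo some $m$ are. Our main theorem makes no assumption on $\uu$.

\begin{theorem}\label{thm:main}
For any sequence $\uu:\N\to\Z^k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\uu$ is tame.
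\item[(b)] Every $\uu$-family has Properties 1, 2, 3, 3a, and 3b.
\item[(c)] Every $\uu$-family has Property 2, or every $\uu$-family has Property 3.
\item[(d)] $\gcd\big(f(t),g(t)\big)$ is recurrent for all $f,g\in\Z[\uu]$.
\end{enumerate}
\end{theorem}

Thus Woods's example of the greatest common divisor is the only obstruction: if line segments have recurrent counting functions, then so do all definable sets. For polynomial type, (b) follows from Theorem \ref{thm:BGW} by substitution. The new content is the Pell case and the fact that there are no others.

One consequence is that several parameters are harmless when they are confined to a curve.

\begin{corollary}\label{cor:curve}
Let $C\subseteq\C^k$ be any algebraic curve. Then $C\cap\Z^k$ is the union of a finite set and the ranges of finitely many sequences, each of which is polynomial in $t$ or of Pell type. Along each of these sequences, every Presburger family with coefficients in $\Z[t_1,\ldots,t_k]$ has Properties 1, 2, 3, 3a, and 3b.
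\end{corollary}

We can say which recurrences arise in the Pell case.

\begin{theorem}\label{thm:pell}
Let $\e>1$ be a unit of a real quadratic field $K$.
\begin{enumerate}
\item[(a)] If $\uu$ is of Pell type for $\e$ and $S_t$ is a $\uu$-family of finite sets, then some regular language has exactly $\abs{S_t}$ words of length $t$, for all large $t$.
\item[(b)] If $\uu$ is of Pell type for $\e$, the points in Properties 3, 3a, and 3b can be chosen so that, for some $m$ and every $r$, their coordinates at $t=ms+r$ are eventually Laurent polynomials in $\e^s$ over $K$.
\item[(c)] Let $\uu=(p,q)$, where $\e^t=p(t)+q(t)\e$. Up to finitely many values, the counting functions of $\uu$-families of finite sets are exactly the counting functions of regular languages.
\end{enumerate}
\end{theorem}

\begin{example}
Let $a_1,\ldots,a_l\in\Z[F_t,F_{t+1}]$ be eventually positive. The set of $t$ for which they are relatively prime is eventually periodic. For those $t$, the number of gaps of the semigroup they generate is given by a recurrent function. On residue classes $t=ms+r$, the Frobenius number is eventually a Laurent polynomial in $\varphi^s$. General counting functions need not involve $\varphi$ at all: by (c), some family with the same coefficient ring has exactly $2^t$ points for all large $t$.
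\end{example}

Woods \cite[Theorem 3.3]{W} derives all of his other properties from Property 4. That route is closed in the Pell case, because Property 4 is exactly what separates the two types.

\begin{theorem}\label{thm:four}
For any $\uu:\N\to\Z^k$, all $\uu$-families $S_t\subseteq\N^d$ have Property 4 if and only if, for some $m$, every section of $\uu$ modulo $m$ is of polynomial type.
\end{theorem}

Property 1 alone does not force tameness: by Theorem \ref{thm:BGW}, it always holds for $\uu(t)=t!$. It does force tameness for orbits of integer matrices. Every recurrent $\uu$ becomes such an orbit when we adjoin enough shifts $\uu(t+1),\uu(t+2),\ldots$ as further coordinates.

\begin{theorem}\label{thm:orbit}
Let $\uu(t)=A^t\uu(0)$ for an integer matrix $A$, and let $\mu$ be the monic polynomial of least degree with $\mu(A)\uu(0)=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\uu$ is tame.
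\item[(b)] Every $\uu$-family of intervals $\{x\in\Z: b_1(t)\le a(t)x\le b_2(t)\}$ has Property 1.
\item[(c)] Either the nonzero roots of $\mu$ are all roots of unity, or they are all simple and generate a multiplicative group of rank one.
\end{enumerate}
\end{theorem}

\begin{example}
Property 1 fails for some interval when $\uu$ is $(2^t,3^t)$, $(t,2^t)$, or a triple of consecutive Tribonacci numbers. It also fails for $(t,F_t,F_{t+1})$, even though $t+1$ is a counting function in Example \ref{ex:hilbert}. (Where $t$ is a coordinate, adjoin the constant $1$ to obtain an orbit.)
\end{example}

\begin{remark}
We do not know whether Property 1 for all $\uu$-families forces tameness when $\uu$ is recurrent but its shifts are not allowed as coefficients.
\end{remark}

\section{Proofs}\label{sec4}

We start with the automaton of Theorem \ref{thm:pell}(a), which gives the positive half of Theorem \ref{thm:main}. We then treat curves, and use them for the converse. The remaining results come last. Throughout, $\xi'$ denotes the conjugate of an element $\xi$ of a quadratic field.

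\subsection{Proof of Theorem \ref{thm:pell}(a)}\label{sec:fold}

We first bound the quantifiers. The next lemma comes from Cooper's elimination procedure \cite{Co}, and versions of it appear in \cite{Go,BGNW}. We include a proof.

\begin{lemma}\label{lem:bound}
Let $\Phi(y)$ be a Presburger formula with coefficients in $\Z[z_1,\ldots,z_l]$. There is a constant $c$ with the following property. For $\z\in\Z^l$, let $Y\subseteq\Z$ be the set defined by $\Phi$, and let $H=2+\max\abs{z_i}$. If $Y$ is nonempty then it meets $[-H^c,H^c]$, and if $Y$ is finite then it lies in this interval.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite set of integer linear forms and $B$ a positive integer. Call $\x$ and $\tilde\x$ \emph{$(\Lambda,B)$-equivalent} if $\x\equiv\tilde\x\bmod B$ and, for each $\ell\in\Lambda$, the values $\ell(\x),\ell(\tilde\x)$ are equal, both greater than $B$, or both less than $-B$. We claim that every formula, in any number of free variables, is invariant under such an equivalence, with $\abs\Lambda$ bounded and with $B$ and the coefficients of the forms bounded by a fixed power of $H$.

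This is clear for one inequality. For boolean combinations, unite the sets $\Lambda$ and multiply the numbers $B$. Now consider $\exists y\,\Psi(\x,y)$, where $\Psi$ is $(\Lambda,B)$-invariant. Add the form $y$ to $\Lambda$. After rescaling the forms, and replacing $B$ by a suitable multiple, we may assume that the forms involving $y$ are $My+\ell_i(\x)$, for a single $M\ge1$. Let $\Lambda_1$ consist of the other forms and the differences $\ell_j-\ell_i$.

Suppose that $\Psi(\x,y)$ holds and that $\tilde\x$ is $(\Lambda_1,3MB)$-equivalent to $\x$. As long as all $\abs{My+\ell_i(\x)}$ exceed $2MB$, changing $y$ by $\pm B$ preserves $\Psi$. So we may assume $\abs{My+\ell_i(\x)}\le2MB$ for some $i$. Put $\tilde y=y+(\ell_i(\x)-\ell_i(\tilde\x))/M$. Then $\tilde y\equiv y\bmod B$, and for every $j$,
\[M\tilde y+\ell_j(\tilde\x)=\big(My+\ell_i(\x)\big)+(\ell_j-\ell_i)(\tilde\x).\]
Hence $(\tilde\x,\tilde y)$ is $(\Lambda,B)$-equivalent to $(\x,y)$, and the claim follows.

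With one free variable, the claim says that $Y$ has period $B$ on each of the rays $y>B$ and $y<-B$. This gives the lemma.
\end{proof}

\begin{proposition}\label{prop:fold}
Let $\e>1$ be a quadratic unit of norm $1$, and suppose that each $u_i(n)$ is, for large $n$, a Laurent polynomial in $\e^{2n}$ over $\Q(\e)$. If $S_n$ is a $\uu$-family of finite sets, there is a regular language whose words of length $n$ are in bijection with $S_n$, for all large $n$.
\end{proposition}

\begin{proof}
\textbf{Step 1: digits.} The number $\tau=\e+\e^{-1}$ is an integer, at least $3$. Put $W_0=1$ and $W_j=\e^j+\e^{-j}$ for $j\ge1$. These are increasing integers with $W_{j+1}\le\tau W_j$. By the greedy algorithm, every integer $x$ with $\abs x<W_h$ equals $\sum_{j<h}d_jW_j$ for some integers $\abs{d_j}<\tau$. For $h=2Ln$ this reads
\begin{equation}\label{eq:digits}
x=\sum_{\abs i<2Ln}d_i\e^i,\qquad d_{-i}=d_i,\quad\abs{d_i}<\tau.
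\end{equation}
Let $Z_L(n)$ be the set of all numbers \eqref{eq:digits}. It consists of integers of size $O(\e^{2Ln})$, and it contains every integer of absolute value at most $\e^{2Ln}$.

\medskip\noindent\textbf{Step 2: bounded quantifiers.} Write the defining formula as $Q_1y_1\cdots Q_ly_l\,\Theta$, with $\Theta$ quantifier-free. We have $\abs{u_i(n)}\le\e^{O(n)}$. Lemma \ref{lem:bound}, applied to the coordinate projections of $S_n$, gives $L_0$ with $S_n\subseteq Z_{L_0}(n)^d$ for large $n$.

Having chosen $L_0,\ldots,L_{j-1}$, apply the lemma to the formula following $Q_jy_j$, negated if $Q_j$ is $\forall$, with $\z=(\uu(n),\x,y_1,\ldots,y_{j-1})$. This gives $L_j$ such that $y_j$ may be restricted to $Z_{L_j}(n)$ whenever the earlier variables lie in their ranges. So, for large $n$, every variable may be replaced by a digit string as in \eqref{eq:digits}.

\medskip\noindent\textbf{Step 3: inequalities.} After clearing denominators, each coefficient in $\Theta$ is a fixed integer combination of numbers $\e^{2nq+\delta}$, with $q\in\Z$ and $\delta\in\{0,1\}$. Each inequality therefore takes the form
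\begin{equation}\label{eq:sign}
\sum_i e_i\e^i\le0,
\end{equation}
where $e_i$ is a fixed integer combination of the digits, in positions $i-2nq-\delta$, of the variables and of the number $1=\e^0$. In particular $\abs{e_i}\le E$ for a constant $E$.

A finite automaton decides \eqref{eq:sign}, by a standard argument for Pisot bases \cite{Fr}. Read the $e_i$ in decreasing order of $i$, starting from $s=0$ and replacing $s$ by $\e s+e_i$. Since $\e'=\e^{-1}$, we always have $\abs{s'}\le E/(1-\e^{-1})$. Once $\abs s>E/(\e-1)$, this remains true and the sign of $s$ never changes again. Until then both $s$ and $s'$ are bounded, which leaves finitely many possibilities for $s\in\Z[\e]$.

Choose $L$ so that $I_n=\{i\in\Z:-(2L+1)n\le i<(2L+1)n\}$ contains the supports of all the strings and of their shifts above. Equip $I_n$ with the three relations
\begin{equation}\label{eq:rels}
i<j,\qquad j=-1-i,\qquad j=i+2n.
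\end{equation}
A digit string is a tuple of subsets of $I_n$, one for each digit value. The relations \eqref{eq:rels} define the successor, the position $0$, the map $i\mapsto-i$, and each fixed shift by $2nq+\delta$. So the support and symmetry conditions in \eqref{eq:digits} are MSO-definable, and by Theorem \ref{thm:buchi} so is \eqref{eq:sign}.

We also require the string of each free variable to be lexicographically least among the strings for $Z_{L_0}(n)$ with the same value. This is again an MSO condition. We obtain a single MSO formula whose solutions over $I_n$ are in bijection with $S_n$, for large $n$.

\medskip\noindent\textbf{Step 4: folding.} Each $i\in I_n$ can be written in exactly one way as
\begin{equation}\label{eq:fold}
(q,+,p):=2nq+p\qquad\text{or}\qquad(q,-,p):=2nq-1-p,
\end{equation}
with $\abs q\le L$ and $0\le p<n$. Thus $I_n$ consists of $4L+2$ copies of $\{0,\ldots,n-1\}$. The copies come in a fixed order, and each is ordered by increasing or by decreasing $p$. The reflection $i\mapsto-1-i$ sends $(q,\pm,p)$ to $(-q,\mp,p)$, and the shift by $2n$ sends it to $(q+1,\pm,p)$. Neither map changes $p$.

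Replace each subset of $I_n$ by $4L+2$ subsets of $\{0,\ldots,n-1\}$. Replace each quantifier over elements of $I_n$ by a quantifier over $p$, together with a finite conjunction or disjunction over the copies. The result is an MSO formula over $(\{0,\ldots,n-1\},<)$ that does not depend on $n$. By Theorem \ref{thm:buchi}, its solutions form a regular language.
\end{proof}

Now let $\uu$ be of Pell type for $\e$. The proposition applies to each section $n\mapsto\uu(4n+r)$, $0\le r<4$, with the unit $\e^2$. In the $r$th language, replace every letter by four copies of itself, and append $r$ copies of a new letter to every word. The union of these four regular languages proves Theorem \ref{thm:pell}(a). \qed

\subsection{Proof of (a) $\Rightarrow$ (b) in Theorem \ref{thm:main}, and of Theorem \ref{thm:pell}(b)}\label{sec:suff}

Let $\uu$ be tame. We claim that
\begin{equation}\label{eq:claim}
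\text{$\abs{S_t}$ is recurrent for every $\uu$-family of finite sets.}
\end{equation}
It suffices to treat each section, and Section \ref{sec:fold} handles Pell type. For polynomial type, clearing denominators gives a parametric Presburger family $\tilde S$ with $S_t=\tilde S_{v(t)}$ for large $t$. Since $v$ tends to infinity and is eventually periodic modulo every integer, Theorem \ref{thm:BGW} shows that $\abs{S_t}$ is eventually a polynomial in $v(t)$ on residue classes. This proves \eqref{eq:claim}. The same substitution in \eqref{eq:gf} proves Property 4 for polynomial type.

A recurrent function with values in $\{0,1\}$ is eventually periodic, so by \eqref{eq:claim} the truth of every sentence is eventually periodic. This covers every periodicity assertion in Properties 1--3b; for instance, $S_t$ is finite if and only if it is bounded. Property 2 now follows by applying \eqref{eq:claim} to the family that equals $S_t$ when $S_t$ is finite and is empty otherwise.

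Order $\Z^d$ by $\sum\abs{x_i}$, breaking ties lexicographically. This is a definable well-order. Let $\x(t)$ be the $j$th element of $S_t$, or the first maximizer of $\mathbf c\cdot\x$ on $S_t$, and let it be $\mathbf0$ if there is no such point. Then $\{\x(t)\}$ is a $\uu$-family, and
\[x_i(t)=\#\{y:0\le y<x_i(t)\}-\#\{y:x_i(t)\le y<0\}\]
is recurrent by \eqref{eq:claim}. This gives Properties 3, 3a, and 3b.

For Theorem \ref{thm:pell}(b), pass to a section modulo $4$ and apply Proposition \ref{prop:fold} to the singletons $\{\x(n)\}$; we use the notation of that proposition. Suppose the automaton has $N$ states, and put $m=N!$. Take a large $n_0$ in any residue class modulo $m$. By the pumping lemma, the accepted word of length $n_0$ factors as $w_1w_3$ in such a way that, for some word $w_2$ of length $m$, every word $w_1w_2^sw_3$ is accepted. This word must be the code of $\x(n_0+ms)$. Decode it using \eqref{eq:digits} and \eqref{eq:fold}. The letters of $w_1$ and $w_3$ contribute fixed multiples of powers of $\e^{ms}$. The letters of $w_2$ contribute such powers times the geometric sums $\sum_{j<s}\e^{\pm mj}$. So the coordinates are Laurent polynomials in $\e^{ms}$. \qed

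\subsection{Proof of Corollary \ref{cor:curve}}

We need Siegel's theorem in the following familiar form.

\begin{lemma}\label{lem:curve}
Let $C\subseteq\C^k$ be an irreducible curve with infinitely many integer points. Then $C$ is defined over $\Q$, and one of the following holds.
\begin{enumerate}
\item[(i)] The coordinates are polynomials over $\Q$ in a function $v\in\Q(C)$. This function is integral over $\Q[C]$ and takes integer values at the smooth integer points.
\item[(ii)] The coordinates are Laurent polynomials over $K$ in a function $w\in K(C)$, where $[K:\Q]\le2$. Both $w$ and $1/w$ are integral over $\Q[C]$. For some $N\ge1$, the values of $Nw$ and $N/w$ at the smooth integer points are algebraic integers of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational points are Zariski dense, so $C$ is defined over $\Q$. Its smooth projective model has a rational point and, by Theorem \ref{thm:siegel}, genus zero, so it is $\mathbb P^1$ over $\Q$. The integral closure $B$ of $\Q[C]$ in $\Q(C)$ consists of the functions with poles only at the places at infinity. If there is one such place, it is rational and $B=\Q[v]$. If there are two, they are defined over a field $K$ of degree at most two, and $B\otimes K=K[w,w^{-1}]$. Finally, a function integral over $\Q[C]$ has a positive integer multiple that is integral over the ring generated by the coordinates over $\Z$. In (i), replace $v$ by this multiple.
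\end{proof}

To prove the corollary, we may assume that $C$ is as in the lemma and ignore its finitely many singular points. Write the coordinates as $P_i(v)$ or $P_i(w)$.

In case (i), the integers $v$ for which all $P_i(v)\in\Z$ form a union of residue classes. Each class is covered by two sequences $v=r\pm mt$.

In case (ii), at each integer point the ideal $(Nw)$ divides $(N^2)$. So the values of $w$ lie in finitely many cosets of the unit group of $K$. This group must be infinite, so $K$ is real quadratic, and the values lie in finitely many sets $c\e^\Z$, where $\e>1$ is a unit of norm $1$. The number $P_i(c\e^n)$ is rational exactly when $P_i(cX)=P_i'(c'X^{-1})$ at $X=\e^n$, where $P_i'$ has the conjugate coefficients. This holds either for finitely many $n$ or for all $n$. In the second case, whether $P_i(c\e^n)$ is an integer is periodic in $n$, since $\e$ has finite order modulo every positive integer. Each residue class of $n$ gives two sequences of Pell type.

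The last assertion of the corollary follows from Section \ref{sec:suff}. \qed

\subsection{Proof of the rest of Theorem \ref{thm:main}}\label{sec:nec}

\noindent\textbf{(b) $\Rightarrow$ (c) $\Rightarrow$ (d):} The first implication is trivial. For the second, $D=\gcd(f,g)$ is the least positive integer of the form $fx+gy$, or $0$ if there is none. So $\{1,\ldots,D\}$ and $\{D\}$ are $\uu$-families.

\medskip\noindent\textbf{(d) $\Rightarrow$ (a):} There are three steps.

\medskip\noindent\textbf{Step 1: every $f\in\Z[\uu]$ is recurrent and has eventually periodic sign.} By (d), $\abs f=\gcd(f,0)$ is recurrent for every $f\in\Z[\uu]$. Hence so is $f=(\abs{f+1}^2-\abs{f-1}^2)/4$. On suitable sections, $f$ and $\abs f$ are elements of a domain $E_\Gamma$ with equal squares. So on each of these sections $\abs f=\pm f$, and $f$ is eventually zero or eventually nonzero.

Condition (d) passes to sections. We may therefore assume that the $u_i$ eventually agree with elements of one ring $E_\Gamma$, and we identify them with these elements.

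\medskip\noindent\textbf{Step 2: no two of the $u_i$ are algebraically independent.} Suppose that $u_1$ and $u_2$ are. They define a dominant map from the variety $\operatorname{Spec}E_\Gamma$ to the plane. Outside the zero set of some nonzero polynomial $H$, every component of every fiber has codimension two. Since $H(u_1,u_2)$ is a nonzero element of $E_\Gamma$, we can choose a large $t_0$ at which it does not vanish. Then
\[f=u_1-u_1(t_0)\qquad\text{and}\qquad g=u_2-u_2(t_0)\]
are coprime in $E_\Gamma$, because a common factor would put a hypersurface inside the fiber.

The function $D(t)=\gcd(f(t),g(t))$ is recurrent and eventually nonzero, so $f/D$ and $g/D$ are recurrent by Theorem \ref{thm:HQ}. Choose $m$ and a torsion-free group $\Delta\supseteq\Gamma^m$ such that, after the substitution $t=t_0+ms$, these three functions eventually agree with elements of $E_\Delta$. The substitution maps $E_\Gamma$ isomorphically onto $E_{\Gamma^m}$, and $E_\Delta$ is a free module over $E_{\Gamma^m}$. Coprimality means that multiplication by $g$ is injective modulo $f$, and free extensions preserve this. So $f$ and $g$ remain coprime in $E_\Delta$, and their common divisor $D$ is a unit:
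\[D(t_0+ms)=c\gamma^s\qquad\text{for large }s.\]
Here $c$ and $\gamma$ are rational, so only finitely many primes divide these values.

On the other hand, for $t\ge t_0$ the functions $f$ and $g$ satisfy a common recurrence with integer coefficients, the first and last of which are nonzero. Let $p$ be any prime dividing neither of these two. Then $(f,g)$ is purely periodic modulo $p$ from $t_0$ on. As $f(t_0)=g(t_0)=0$, the prime $p$ divides $D(t_0+ms)$ for infinitely many $s$. This is a contradiction.

\medskip\noindent\textbf{Step 3: the two types.} If $\uu$ is eventually constant, it is of polynomial type. Otherwise, by Step 2, the domain $\Qb[\uu]\subseteq E_\Gamma$ is the coordinate ring of an irreducible curve $C$, which contains $\uu(t)$ for large $t$. By Skolem--Mahler--Lech, $\uu$ visits each point finitely often. So Lemma \ref{lem:curve} applies, and $\uu(t)$ is eventually a smooth point. Since $E_\Gamma$ is integrally closed, it contains $v$ in case (i), and $w^{\pm1}$ in case (ii).

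In case (i), $v$ is nonconstant and eventually integer-valued. It takes each value finitely often, so $\abs{v(t)}\to\infty$. It is a quotient of elements of $\Z[\uu]$, so its sign is eventually periodic by Step 1. Using $v$ or $-v$, we see that the sections of $\uu$ modulo this period are of polynomial type.

In case (ii), $w$ is a nonconstant unit of $E_\Gamma$, so $w(t)=c\gamma^t$ with $1\ne\gamma\in\Gamma$. Since $w(t)\in K$ for large $t$, we have $c,\gamma\in K$. Since $Nw(t)$ and $N/w(t)$ are algebraic integers for large $t$, the number $\gamma$ has valuation zero at every prime ideal. It is thus a unit of infinite order, and $K$ is real quadratic. The sections of $\uu$ modulo $2$ are of Pell type for whichever of $\gamma^{\pm2}$ exceeds $1$. \qed

\begin{remark}\label{rmk:strong}
Since $w\in K(C)$, the proof gives slightly more. Under (d), there is an $m$ such that every section $\tilde\uu$ modulo $m$ either is of polynomial type or has the following property: for some real quadratic unit $\e>1$ of norm $1$, the sequence $\e^t$ is eventually a rational function of $\tilde\uu(t)$ over $\Q(\e)$.
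\end{remark}

\subsection{Proof of Theorem \ref{thm:pell}(c)}

We begin with a unit $\e>1$ of norm $1$, and again put $\tau=\e+\e^{-1}$. Define $U_{-1}=-1$, $U_0=0$, and $U_{j+1}=\tau U_j-U_{j-1}$. Then $\e^j=U_j\e-U_{j-1}$ and $U_{j+1}\ge2U_j$. Identify $x+y\e\in\Z[\e]$ with $(x,y)\in\Z^2$. Conjugation, the trace, and multiplication by $\e$ or by $\e^t$ are then linear maps with coefficients in $\Z[U_{t-1},U_t]$.

The next lemma is an instance of the definability of continued fraction convergents, which is used in \cite{NP,BGNW}.

\begin{lemma}\label{lem:powers}
For $t\ge1$, the sets $\Pi_t=\{1,\e,\ldots,\e^t\}$ form a $(U_{t-1},U_t)$-family.
\end{lemma}

\begin{proof}
The cone spanned by $1$ and $\e^t$ is given by $y\ge0$ and $U_tx+U_{t-1}y\ge0$. It is the union of the cones spanned by the lattice bases $\{\e^j,\e^{j+1}\}$ for $0\le j<t$, as one sees in the coordinates $(\xi,\xi')$. So each of its nonzero lattice points $\xi$ is a sum of elements of $\Pi_t$, and has $\xi,\xi'>0$. A sum of two such points has norm greater than $1$, whereas $\e^j$ has norm $1$. Thus $\Pi_t$ consists of the nonzero lattice points of the cone that are not sums of two such points.
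\end{proof}

Now rename the unit in Theorem \ref{thm:pell}(c) as $\eta$, and put $\e=\eta^2$. Since $\eta'=\pm\eta^{-1}$, the sections of $\uu=(p,q)$ modulo $4$ are Laurent polynomials in $\e^{2n}$. So Section \ref{sec:fold} shows that every counting function eventually agrees with that of a regular language.

For the converse we code subsets by digit expansions, in the spirit of \cite{H,HT}. Since $\e^t=(p+q\eta)^2$, we have $U_{t-1},U_t\in\Q[\uu]$, so we may use these as coefficients. For $J\subseteq\{0,\ldots,t-1\}$, put $\xi_J=\sum_{j\in J}\e^j$. Let all variables range over the box $\abs x,\abs y\le U_t$, which contains $\Pi_t$ and every $\xi_J$.

If $\xi\in\Z[\e]$ is nonzero and $\abs{\xi'}<\e^{2t}$, then $\abs{\xi\xi'}\ge1$ gives $\abs\xi\e^{2t}>1>\abs{\xi'}\e^{-2t}$. So $\xi$ has the same sign as the integer $\Tr(\e^{2t}\xi)$. All expressions below have conjugates of size $O(\e^t)$, so for large $t$ their signs are definable.

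For $\pi\in\Pi_t$, call $\omega\in\Z[\e]$ a \emph{$\pi$-truncation} of $\xi$ if
\[0\le(\e-1)\omega<\pi\qquad\text{and}\qquad0\le(\e-1)(\xi-\omega)'<\e\pi'.\]
The difference of two $\pi$-truncations has norm of absolute value less than $\e/(\e-1)^2=1/(\tau-2)\le1$, so it is zero. Write $\xi[\pi]$ for the $\pi$-truncation when it exists. Summing geometric series shows that $\xi_J[\e^j]=\xi_{J\cap[0,j)}$.

Consequently, $\xi$ has the form $\xi_J$ if and only if all of its truncations exist, $\xi[1]=0$, $\xi[\e^t]=\xi$, and
\[\xi[\e\pi]-\xi[\pi]\in\{0,\pi\}\qquad\text{for all }\pi\in\Pi_t\setminus\{\e^t\}.\]
Moreover, $j\in J$ if and only if this difference is nonzero at $\pi=\e^j$.

Code each position $j$ by $\e^j$ and each subset $J$ by $\xi_J$. These codes are unique, and we have defined the sets of codes, the order, and membership. So, for large $t$, every MSO formula over $(\{0,\ldots,t-1\},<)$ translates into a $\uu$-family with the same number of solutions. Theorem \ref{thm:buchi} completes the proof. \qed

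\subsection{Proof of Theorem \ref{thm:four}}

Sufficiency was shown in Section \ref{sec:suff}. Conversely, suppose Property 4 always holds. Apply it to the singleton $\{D(t)\}$, where $D=\gcd(f,g)$ and $f,g\in\Z[\uu]$. On each residue class we get
\[x^D\prod_{j=1}^l(1-x^{b_j})=\sum_j\alpha_jx^{q_j},\qquad b_j>0.\]
Setting $x=e^z$ and comparing coefficients of $z^{l+1}$ gives
\[(-1)^l\,b_1\cdots b_l\Big(D+\frac12\sum_jb_j\Big)=\frac1{(l+1)!}\sum_j\alpha_jq_j^{\,l+1}.\]
So $b_1\cdots b_lD$ is recurrent on that class, and by Theorem \ref{thm:HQ} so is $D$. Thus condition (d) of Theorem \ref{thm:main} holds.

Suppose that some section $\tilde\uu$ falls under the second alternative of Remark \ref{rmk:strong}. Then $U_{t-1}$ and $U_t$ are eventually quotients of elements of $\Z[\tilde\uu]$. We may use them as coefficients, after multiplying each inequality by an even power of a common denominator. By Lemma \ref{lem:powers}, the sets $\{U_1,\ldots,U_t\}$ then eventually form a section of a $\uu$-family.

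By Property 4, there are constants $l$ and $n$ with the following property. For each large $t$, some polynomial $R$ with constant term $1$ and at most $2^l$ terms makes $R(x)\sum_{j=1}^tx^{U_j}$ have at most $n$ terms. Now the differences $U_j-U_i$ with $1\le i<j$ are distinct, since $U_{j-1}\le U_j-U_i<U_j$. The coefficient of $x^{U_j}$ in the product is $1$ unless some such $U_j-U_i$ is an exponent of $R$, and this happens for at most $2^l$ values of $j$. So $n\ge t-2^l$ for all large $t$, which is impossible. \qed

\subsection{Proof of Theorem \ref{thm:orbit}}

Let $K\subseteq\C$ be the splitting field of $\mu$. The nonzero roots of $\mu$ are algebraic integers. Let $M$ be the multiplicative monoid and $G$ the group that they generate, and let $N$ be the order of the torsion subgroup of $G$. The groups $G^N$ and $\Gamma=G^{2N}$ are torsion-free and Galois stable. Every real element of $\Gamma$ is positive: if $\nu\in G^N$ and $\nu^2$ is real, then $\nu/\bar\nu=\pm1$ lies in $G^N$, so $\nu$ is real.

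\medskip\noindent\textbf{(a) $\Rightarrow$ (b):} This is part of Theorem \ref{thm:main}.

\medskip\noindent\textbf{(c) $\Rightarrow$ (a):} If all nonzero roots are roots of unity, then $\uu$ is eventually quasi-polynomial. Otherwise $G^N$ is infinite cyclic. Some nontrivial element of it is an algebraic integer, so one of its two generators, say $\gamma$, is an algebraic integer. Each Galois automorphism sends $\gamma$ to $\gamma^{\pm1}$. Since the roots are simple, the sections of $\uu$ modulo $2N$ are eventually Laurent polynomials in $\gamma^{2t}$, and by interpolation their coefficients lie in $\Q(\gamma)$.

If $\gamma$ is rational, then $\abs\gamma\ge2$, and no negative powers occur because the roots are algebraic integers. The sections are then of polynomial type. If $\gamma$ is irrational, it is a quadratic unit of infinite order, and the sections are of Pell type.

\medskip\noindent\textbf{(b) $\Rightarrow$ (c):} The matrix with columns $\uu(0),\uu(1),\ldots$ has rank $\deg\mu$. So its rows $u_i$ span all solutions of the recurrence with characteristic polynomial $\mu$. Hence $K[\uu]$ contains $\gamma^t$ for each $\gamma\in M$, and it contains $t\lambda^t$ for each repeated nonzero root $\lambda$. The trace from $K$ to $\Q$ maps $K[\uu]$ into $\Q[\uu]$.

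For $\gamma\in G$, let $f_\gamma(t)$ be the sum of the $t$th powers of the distinct conjugates of $\gamma$. If $\gamma\in M$, then $f_\gamma\in\Q[\uu]$. In general, write $\gamma=\alpha/\beta$ with $\alpha,\beta\in M$, and let $b$ be the square of the norm of $\beta$. Then $b,b\gamma\in M$, so $f_\gamma(t)=f_{b\gamma}(t)/b^t$ is an element of $\Z[\uu]$ divided by a positive element of $\Z[\uu]$. Applying (b) to the intervals $1\le x\le\pm f(t)$ shows that every $f\in\Z[\uu]$, and hence every $f_\gamma$, has eventually periodic sign.

\medskip\noindent\textbf{Step 1: each $\gamma\in\Gamma$ has a positive conjugate $\gamma^*$ of larger modulus than all its other conjugates.} Let $\gamma_1,\ldots,\gamma_l$ be the conjugates of maximal modulus $\rho$, and put $\zeta_j=\gamma_j/\rho$. Since $\Gamma$ is torsion-free, no ratio of two distinct $\zeta_j$ is a root of unity. If $\zeta_j$ is itself a root of unity, then $\gamma_j/\bar\gamma_j=\zeta_j^2$ must be $1$, so $\gamma_j$ is real and equals $\rho$.

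If this happened for no $j$, the bounded real sequence $\sum_j\zeta_j^t=\rho^{-t}f_\gamma(t)+o(1)$ would have mean zero and positive mean square on every arithmetic progression. Then $f_\gamma$ would take both signs infinitely often on every progression, a contradiction. So $\rho$ is a conjugate of $\gamma$.

Give $\Gamma\otimes\R$ a Galois-invariant Euclidean norm. The relation $\gamma_j\bar\gamma_j=\rho^2$ makes $\rho$ the midpoint of two vectors of the same length as $\rho$. Hence $\gamma_j=\rho$ for all $j$.

\medskip\noindent\textbf{Step 2: $\Gamma$ has rank at most one.} This step uses the classical argument of Pisot \cite{Pi}. Suppose the rank is larger. The elements $\gamma^*$ cannot all lie on one line of $\Gamma\otimes\Q$, since the finitely many conjugates of that line would then cover $\Gamma$. So there are multiplicatively independent $\alpha=\alpha^*$ and $\beta=\beta^*$. For some $0<\theta<1$,
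\[f_\alpha(t)=\alpha^t\big(1+O(\theta^t)\big)\qquad\text{and}\qquad f_\beta(t)=\beta^t\big(1+O(\theta^t)\big).\]
The numbers $\rho=\alpha^i\beta^j$, for $i,j\in\Z$, are dense in $(0,\infty)$. Only finitely many algebraic integers of $K$ have all their conjugates of modulus at most $2$. Choose $\rho$ outside this finite set, with $1<\rho<\min(2,1/\theta)$. Then
\[r(t):=f_\alpha(t)^if_\beta(t)^j=\rho^t+o(1),\]
and $r=f/g$ for some $f,g\in\Z[\uu]$ with $g$ eventually positive.

Let $P\in\Z[X]$ be an irreducible polynomial with root $\rho$. Take an integer $Q$ greater than twice the sum of the absolute values of its coefficients. For $0\le h<Q$, the fractional part of $r(t)$ lies in $[h/Q,(h+1)/Q)$ if and only if
\[Qf-(h+1)g+1\le Qg\,x\le Qf-hg\]
has an integer solution $x$. By (b), these $Q$ conditions have a common eventual period $m$. So $r(t+m)-r(t)$ is eventually within $1/Q$ of an integer $n_t$, and
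\[\abs{(\rho^m-1)\rho^t-n_t}<2/Q\qquad\text{for large }t.\]
Applying $P$ of the shift operator to $n_t$ therefore gives integers of absolute value less than $1$. So $n_t$ eventually satisfies the recurrence with characteristic polynomial $P$. Since $P$ is irreducible and $n_t\to\infty$, every conjugate of $\rho$ occurs in $n_t$ with nonzero coefficient. By Fatou's theorem, $\rho$ is an algebraic integer. Since $n_t-(\rho^m-1)\rho^t$ is bounded, the other conjugates of $\rho$ have modulus at most $1$. This contradicts the choice of $\rho$.

\medskip\noindent\textbf{Step 3: if the rank is one, the nonzero roots are simple.} Suppose $\lambda\ne0$ is a repeated root. Put $z(t)=\sum_c\Tr(c\lambda^t)^2$, where $c$ runs over a basis of $K$ over $\Q$. Then $z(t)>0$, and both $z(t)$ and $tz(t)$ lie in $\Q[\uu]$.

Choose $\gamma\ne1$ in $\Gamma\cap M$, and let $f=f_\gamma$, which is integer-valued. Apply (b), after clearing denominators, to the equation
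\[tz(t)\,x=z(t)\big(f(t)-f(1)\big).\]
It shows that the set $T$ of those $t$ that divide $f(t)-f(1)$ is eventually periodic, say with period $m$.

For every prime $p$ and every $l\ge1$, we have $f(pl)\equiv f(l)^p\equiv f(l)\bmod p$. So $T$ contains every prime, and by Dirichlet's theorem it contains every large $t\equiv1\bmod m$. Fix $l\equiv1\bmod m$. For all large primes $p\equiv1\bmod m$ we have $pl\in T$, whence $f(l)\equiv f(pl)\equiv f(1)\bmod p$. Therefore $f(l)=f(1)$ for infinitely many $l$. Since $f$ is a nonconstant element of $E_\Gamma$, this contradicts Skolem--Mahler--Lech. \qed

\end{document}
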